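\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Easy Coloring beyond the Clustering Transition, for Every Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the $q$-coloring of random graphs remains easy strictly beyond
the clustering transition, for every $q\ge3$. A randomized algorithm finds a
proper coloring in linear time up to connectivity $c_d+\Delta_q$, where $c_d$
is the clustering (tree reconstruction) threshold and $\Delta_q>0$ is given by
an explicit recursion. Krzakala and Kurchan observed such behavior numerically
for three and four colors; to our knowledge a proof existed only for three.
The algorithm first inserts links one at a time, mixing them with virtual
links so as to stay exactly in a planted ensemble. It then absorbs an
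extensive number of further links by rearrangements that need no extra color.
The two stages can be joined because clustering strictly precedes freezing,
which we also prove for every $q\ge3$, with an explicit bound. The margin
$\Delta_q$ is small, and for $q\ge4$ we do not show that the condensation
point is reached.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Graph Coloring is one of the basic random Constraint Satisfaction problems. An
instance consists of $N$ vertices and a list of $M$ links. A solution gives
each vertex one of $q$ colors in such a way that the two ends of every link
differ. Throughout this paper $q\ge3$ is fixed and the links are independent,
uniformly chosen ordered pairs of vertices. The graph $G$ to be colored is
obtained by dropping loops and merging repeated links. The connectivity
$c=2M/N$ stays bounded as $N\to\infty$, and `whp' means with probability
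tending to one.

The cavity method gives a detailed picture of the set of
solutions~\cite{KMRSZ,ZK}. At the clustering, or dynamic, transition $c_d$ the
typical solutions split into many states. At the condensation, or Kauzmann,
transition $c_K\ge c_d$ a few of these states come to dominate. For large $q$,
simple algorithms fail at the same leading order $q\ln q$ as $c_d$, which has
suggested that clustering is what makes the problem hard~\cite{AC}.

Krzakala and Kurchan~\cite{KK} argued that $c_d$ limits the sampling of
solutions, but not the search for one. They added links one by one, repairing
the coloring locally each time, and found numerically that this works in
linear time up to $c\approx4.55$ for $q=3$ and $c\approx8.62$ for $q=4$. (Their
variable is $\alpha=c/2$.) The cavity values are $c_d=c_K=4$ in the first
case, and $c_d\approx8.35$, $c_K\approx8.46$ in the second. They also described
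a composite strategy, in which one equilibrates at some level of difficulty
and quenches from there. They left the analytic treatment open.

Rigorous results have remained behind this picture. For $q=3$ the algorithm of
Achlioptas and Moore~\cite{AMoore} works up to $c=4.03$, while $c_d\le4$ by the
Kesten--Stigum bound~\cite{KS}, recently shown to be tight~\cite{OAI}. For
$q\ge4$ we know of no published algorithm proved to pass $c_d$. For large $q$
one has $c_d\ge q(\ln q+\ln\ln q+1-\ln2-o(1))$~\cite{Sly}. List coloring is
proved to work up to $q\ln q-3q/2$~\cite{AMolloy}, and the recent sampler of
Galanis and Zhang~\cite{GZ} works for large $c$ and $q\ge c/\ln c$, that is, up
to $q(\ln q+\ln\ln q+o(1))$. The annealing samplers of Ref.~\cite{GSZ}, for
other models, also rely on being below the clustering point.

Our main result is that the clustering transition is passed for every number
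of colors.

\medskip\noindent
{\bf Theorem 1.} {\em For every $q\ge3$ there are a number $\Delta_q>0$, given
in Eq.~(\ref{Delta}), and a randomized algorithm with running time $O(N)$ that
whp finds a proper $q$-coloring of $G$ whenever $c\le c_d+\Delta_q$.}
\medskip

Arithmetic operations, elementary functions and random draws are counted at
unit cost. The solution violates no link, and the proof uses neither the
cavity method nor the numerical value of $c_d$.

In section~\ref{trees} we define the clustering point $c_d$, the freezing point
$c_f$ and the planted ensemble. In section~\ref{soft} we show that $c_d<c_f$
for all $q\ge3$. Sly and Zhang~\cite{SZ} proved this for sufficiently large
$q$, and asked how algorithms behave between the two points. For $q=3,4$ the
inequality follows from the Kesten--Stigum bound $c_d\le(q-1)^2$.

Next we construct a version of the composite strategy. In
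section~\ref{equil} we bring the system to equilibrium at any $c_0<c_d$, at the
price of losing a small fraction of the links. In section~\ref{quench} we show
that an unfrozen coloring can absorb an extensive number of missing links. In
section~\ref{perf} we join the two stages. Because $c_d<c_f$, the number of
links that can be absorbed does not vanish as $c_0\to c_d$, and this carries
the algorithm across the transition.

\section{The Coloring Problem and Two Transitions on Trees}
\label{trees}

\subsection{Clustering}

The {\em broadcast tree} with parameter $\lambda=c/(q-1)$ is built as follows.
The root has a uniformly random color. A vertex of color $a$ has, for each
$b\ne a$, an independent Poisson$(\lambda)$ number of children of color $b$.

Let $\pi_r$ be the law of the color of the root, given the shape of the first
$r$ generations and the colors at depth $r$. It is the marginal of the root in
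a uniform proper coloring of the cut tree with these boundary colors. Put
\begin{equation}
\epsilon_r(\lambda)=\E\sum_{a=1}^q\Big|\pi_r(a)-\frac1q\Big| .
\end{equation}
Deleting each link independently, together with the subtree below it, gives a
broadcast tree with smaller $\lambda$ and can only destroy information. Hence
$\epsilon_r$ is nondecreasing in $\lambda$. Following Refs.~\cite{MM,KMRSZ}, the
clustering point is defined as the reconstruction threshold
\begin{equation}
c_d=(q-1)\sup\{\lambda:\ \epsilon_r(\lambda)\to0\text{ as }r\to\infty\}.
\end{equation}
We have $c_d\ge1$, since the tree is finite for $c\le1$.

\subsection{Rearrangements and freezing}

Let $\sigma$ be a proper coloring of any graph. To change its color to $b$, a
vertex must make its neighbors of color $b$ change too, and so on. We measure
the range of such a rearrangement, as in Refs.~\cite{MS,Sem}.

Let $w$ be a neighbor of $v$, or nobody. No vertex is $0$-free. For $i\ge1$ we
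say that $v$ is {\em $i$-free from $w$} if there is an {\em escape color}
$b\ne\sigma_v$ such that every neighbor $z\ne w$ of $v$ with $\sigma_z=b$ is
$(i-1)$-free from $v$. A vertex that is $i$-free from nobody is called
{\em $i$-free}. It is then $i$-free from each of its neighbors.

Let $x_i=x_i(\lambda)$ be the probability that the root of the broadcast tree is
not $i$-free. For each of the $q-1$ other colors, the number of children of
that color that are not $i$-free from the root is Poisson$(\lambda x_i)$, and
these numbers are independent. Thus
\begin{equation}
x_0=1,\qquad x_{i+1}=\big(1-e^{-\lambda x_i}\big)^{q-1},
\label{xrec}
\end{equation}
and $x_i$ is nondecreasing in $\lambda$. The freezing point~\cite{Sem,Molloy} is
\begin{equation}
c_f=(q-1)\lambda_f,\qquad
\lambda_f=\min_{y>0}\frac{y}{(1-e^{-y})^{q-1}} .
\label{cf}
\end{equation}
For $q\ge3$ the ratio diverges at both ends, so the minimum is attained at some
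$y_f>0$. (For small $q$, $c_f/2$ differs from the point $\alpha^{hard}$ of
Ref.~\cite{KK}, which refers to the dominant states of the condensed phase.)

From (\ref{xrec}) and (\ref{cf}) we get $x_{i+1}\le(\lambda/\lambda_f)x_i$, so
$x_i\to0$ when $\lambda<\lambda_f$. Since $q-1\ge2$, we also have
$\lambda^2x_{i+1}\le(\lambda^2x_i)^2$. Therefore {\em below the freezing point
the decay is doubly exponential}: there is $\beta>0$ such that
\begin{equation}
x_i\le\exp(-\beta\,2^i)\qquad\text{for all large }i .
\label{double}
\end{equation}

\subsection{Planted graphs}
\label{planted}

We use the following form of the planted ensemble~\cite{AC,KZ}. Choose the
colors $\sigma_v$ independently and uniformly. Then draw $j$ independent uniform
ordered pairs of vertices. For each pair in turn, record the pair if its ends
have different colors, and record a blank otherwise. The recorded pairs form a
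graph $H$ that is properly colored by $\sigma$. We write $Q_j$ for the joint law
of the record and of $\sigma$.

Let $N_a(\sigma)$ be the number of vertices of color $a$. A blank has
probability $\sum_aN_a^2/N^2$. Hence, if the record has $n_0$ blanks,
\begin{equation}
Q_j(\sigma\mid\text{record})\ \propto\
{\bf 1}\{\sigma\text{ is proper on }H\}\,
\Big(\sum_aN_a(\sigma)^2\Big)^{n_0}.
\label{posterior}
\end{equation}

Suppose that $2j/(qN)\to\lambda$. Whp all $N_a$ equal $N/q+O(N^{2/3})$. Given
such a $\sigma$, the number of links from a vertex to another color class is
binomial, with $j$ trials and success probability $(2+o(1))/(qN)$. Breadth-first
exploration then gives the standard local limit. For fixed $r$, the colored
radius-$r$ neighborhoods of any fixed number of independent uniform vertices
converge in total variation to independent broadcast trees cut at depth $r$.

Applying this to the first two moments gives a {\em law of large numbers}. The
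average of a bounded function of these neighborhoods, over vertices or over
pairs of vertices, converges in probability to its expectation on independent
trees.

\section{Hard and soft fields: clustering comes before freezing}
\label{soft}

In this section we write
\begin{equation}
m=q-1,\qquad \theta=1-\frac1m,\qquad
\kappa=\frac m2\big(\sqrt{1+\theta}-1\big)^2 .
\end{equation}
Note that $\kappa>0$ because $q\ge3$.

\medskip\noindent
{\bf Theorem 2.} {\em For every $q\ge3$,}
\begin{equation}
c_d\ \le\ c_1:=\frac{c_f}{1+\kappa\,e^{\,y_f-2\lambda_f}}\ <\ c_f .
\label{c1}
\end{equation}

The recursion (\ref{xrec}) counts only hard fields. We look for a measure of
information that obeys the same recursion as an inequality, and to which soft
fields add a definite amount. As in Ref.~\cite{SZ}, each vertex passes on only
its most likely color and a confidence. The measure we follow is a
Bhattacharyya parameter, an idea borrowed from the theory of iterative
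decoding, where erasures are likewise the extreme case~\cite{RU}.

\subsection{Reports}

Cut the broadcast tree at depth $r$. Each vertex sends its parent a
{\em report} $(A,t)$, made of a label $A\in\{1,\dots,q\}$ and a value
$t\in[0,1]$. A vertex at depth $r$ reports its own color, with $t=0$. We shall
maintain the following property at each level, for a measure $\nu$ on $[0,1]$ of
mass at most $\lambda$.

\smallskip
{\em If a vertex has color $s$, the values it receives with the $q$ different
labels form independent Poisson processes. The intensity is $\nu(dt)$ for labels
other than $s$, and $t\,\nu(dt)$ for the label $s$.}
\smallskip

At depth $r-1$ this holds with $\nu=\lambda\delta_0$. Call this law $P_s$, and
let $P_0$ be the law under which all $q$ intensities equal $\nu$. Let $\ell_a$ be
the product of the values with label $a$, an empty product being $1$. Under
$P_0$ the $\ell_a$ are independent copies of one variable $\ell\in[0,1]$. The
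usual formulas for Poisson processes give
\begin{equation}
\frac{dP_s}{dP_0}=\frac{\ell_s}{Z},\qquad
Z=\E_0\ell=e^{-\int(1-t)d\nu},\qquad
\E_0\sqrt\ell=e^{-\int(1-\sqrt t)d\nu}.
\label{lik}
\end{equation}

The vertex chooses its own label $A$ to maximize $\ell_A$, breaking ties
uniformly at random. Its value is
\begin{equation}
t=\frac{S}{1+\theta S},\qquad S=\sum_{b\ne A}\frac{\ell_b}{\ell_A}.
\end{equation}
Under each $P_s$ we have $\ell_A>0$ almost surely. Also $0\le S\le m$, so that
$0\le t\le1$.

To check that the property propagates, define
\begin{equation}
\mu(dS)=P_1(A=1,\,S\in dS)=Z^{-1}\,\E_0[\ell_1;\,A=1,\,S\in dS].
\end{equation}
By (\ref{lik}), the measures $P_s(A=1,\,S\in dS)$ with $s\ne1$ add up to
$S\mu(dS)$. By symmetry, each of them equals $(S/m)\mu(dS)$.

A parent of color $s$ has Poisson$(\lambda)$ children of each other color. It
therefore receives a given label $a\ne s$ with intensity
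$\lambda[1+(m-1)S/m]\mu=\lambda(1+\theta S)\mu$, and the label $s$ with
intensity $\lambda S\mu$. The ratio of these intensities is $t$. Thus the
property holds at the parent, with $\nu'$ the image of
$\lambda(1+\theta S)\mu(dS)$ under $S\mapsto t$. The mass of $\nu'$ is at most
$\lambda\int(1+S)d\mu=\lambda\sum_sP_s(A=1)=\lambda$, by symmetry of the colors.

\subsection{A closed inequality}

Define
\begin{equation}
X=\frac1\lambda\int(1-\sqrt t)^2\,d\nu\in[0,1],\qquad
B=\frac{(\E_0\sqrt\ell)^2}{Z}=e^{-\lambda X}.
\end{equation}
The value of $X$ at the next level is
\begin{equation}
X'=Z^{-1}\,\E_0\big[\ell_1\,g(S)^2;\,A=1\big],
\label{Xprime}
\end{equation}
where
\begin{equation}
g(S)=\sqrt{1+\theta S}-\sqrt S=\frac{1-S/m}{\sqrt{1+\theta S}+\sqrt S}.
\label{g}
\end{equation}
We claim that, {\em whatever the shape of $\nu$},
\begin{equation}
X'\ \ge\ \Phi_\lambda(X):=
\big(1+\kappa\,e^{\lambda X-2\lambda}\big)\big(1-e^{-\lambda X}\big)^{m}.
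\label{main}
\end{equation}

The proof uses two elementary bounds, valid for numbers $v_b\in[0,1]$:
\begin{align}
g\Big(\sum_{b=1}^{m}v_b^2\Big)&\ \ge\ \prod_{b=1}^{m}(1-v_b),
\label{ga}\\
g\Big(1+\sum_{b=1}^{m-1}v_b^2\Big)&\ \ge\ g(1)\prod_{b=1}^{m-1}(1-v_b).
\label{gb}
\end{align}
For (\ref{ga}), put $S=\sum v_b^2$. The inequality of arithmetic and geometric
means gives
\begin{equation}
\prod(1-v_b^2)\le(1-S/m)^m\le(1-S/m)\,e^{-\theta S}\le\frac{1-S/m}{1+\theta S}.
\end{equation}
Divide by $\prod(1+v_b)\ge1+\sqrt S$. Since
$(1+\theta S)(1+\sqrt S)\ge\sqrt{1+\theta S}+\sqrt S$, the result is at most
$g(S)$.

For (\ref{gb}), put $T=\sum v_b^2$ and use (\ref{g}) at $S=1+T$. The numerator
is $\theta[1-T/(m-1)]\ge\theta\prod(1-v_b^2)$. The denominator is at most
\[
(1+\sqrt{1+\theta})\sqrt{1+T}\ \le\ (1+\sqrt{1+\theta})\prod(1+v_b).
\]
Since $g(1)=\theta/(1+\sqrt{1+\theta})$, this proves (\ref{gb}).

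We now keep two disjoint kinds of events in (\ref{Xprime}). For $y>0$ let
$\psi(y)=\E_0\big(1-\sqrt{\ell/y}\big)_+^2$, where $z_+=\max(z,0)$.

{\em i) The variable $\ell_1$ is strictly the largest.} Apply (\ref{ga}) to the
$m$ ratios $\sqrt{\ell_b/\ell_1}$, $b\ne1$. By independence, the contribution is
at least $Z^{-1}\E_0[\ell_1\psi(\ell_1)^m]$. Moreover
\begin{equation}
\E_0[\ell_1\psi(\ell_1)]=\E_0\big(\sqrt{\ell_1}-\sqrt{\ell_2}\big)_+^2
={\rm Var}_0\sqrt\ell=Z(1-B).
\end{equation}
Jensen's inequality under the probability measure $(\ell_1/Z)\,dP_0$ shows that
the contribution is at least $(1-B)^m$.

{\em ii) For one $b\ne1$ we have $\ell_1=\ell_b=1$, and all the others are
smaller.} There are $m$ choices of $b$, and in each case $A=1$ with probability
$1/2$. By (\ref{gb}), the total contribution is at least
\begin{equation}
\kappa\,Z^{-1}P_0(\ell=1)^2\,\psi(1)^{m-1}.
\end{equation}
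Here $P_0(\ell=1)\ge e^{-\lambda}$, because $\nu$ has mass at most $\lambda$.
Next, $Z\le B$, because $1-t\ge(1-\sqrt t)^2$. Finally
\[
\psi(1)=1-2\sqrt{BZ}+Z=1-B+(\sqrt B-\sqrt Z)^2\ge1-B .
\]
The contribution is therefore at least $\kappa e^{-2\lambda}B^{-1}(1-B)^m$.

Adding the two contributions gives (\ref{main}).

\subsection{The gap between the transitions}

Let $\lambda_1=c_1/m<\lambda_f$ and $x=y_f/\lambda_1$. By (\ref{cf}) and
(\ref{c1}),
\begin{equation}
x=\big(1+\kappa e^{y_f-2\lambda_f}\big)(1-e^{-y_f})^m
=\Phi_{\lambda_f}(y_f/\lambda_f).
\end{equation}
Each $\Phi_\lambda$ is increasing, and $\Phi_\lambda(1)\le1$ by (\ref{main})
applied to $\nu=\lambda\delta_0$. As $y_f/\lambda_f<1$, it follows that $x\le1$.
Furthermore
\begin{equation}
\Phi_{\lambda_1}(x)=\big(1+\kappa e^{y_f-2\lambda_1}\big)(1-e^{-y_f})^m\ge x .
\end{equation}

Now take $\lambda=\lambda_1$. The recursion starts from $X=1\ge x$, so $X\ge x$ at
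every level. At the root, the overlap $\int\sqrt{dP_1dP_2}$ equals
$B\le e^{-y_f}$. The total variation distance between $P_1$ and $P_2$ is thus at
least $1-e^{-y_f}$. The reports are computed from the tree, its boundary colors
and independent coins. Hence $\epsilon_r(\lambda_1)\ge(2/q)(1-e^{-y_f})$ for
every $r$, and $c_d\le c_1$. This proves Theorem~2.

\section{Algorithms: equilibration with virtual links}
\label{equil}

Adding links one at a time with local repairs is the method of Ref.~\cite{KK},
and of the samplers of Efthymiou~\cite{Ef} and of Galanis and Zhang~\cite{GZ}.
Each repair biases the coloring a little, and the bias must be controlled over
order $N$ steps. Ref.~\cite{GZ} does this with correcting weights, a comparison
with the planted ensemble, and neighborhoods of logarithmic radius.

We need only one solution, so we can transfer the error from the coloring to
the graph. We occasionally drop a true link and occasionally keep a virtual
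one, in such a way that the pair (graph, coloring) stays {\em exactly} planted.

\medskip\noindent
{\bf Proposition 3.} {\em Let $0<c_0=(q-1)\lambda_0<c_d$ and $\varepsilon>0$,
and put $J=\lfloor q\lambda_0N/2\rfloor$. There is an algorithm that reads the
random list and returns, in time $O(N)$, a pair $(H,\sigma)$ distributed as
under $Q_J$. Whp at most $[(c-c_0)_+/2+\varepsilon]N$ links of $G$ are missing
from $H$.}

\subsection{The procedure}

Put $p=1-1/q$, and fix a radius $r\ge1$ and a cutoff $K$. Start from the empty
record and independent uniform colors. For $j=0,\dots,J-1$ do the following.

\begin{enumerate}
\item Draw $U$ uniformly in $[0,1]$. If $U<p$, let $(u,v)$ be the next unread
link of the list, which is continued with fresh uniform pairs if it runs out.
If $U\ge p$, let $(u,v)$ be a fresh uniform pair, a {\em virtual link}.

\item Let $D$ be the set of vertices at distance less than $r$ from $\{u,v\}$ in
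the current graph $H$. If more than $K$ recorded pairs touch this set, take
$D=\emptyset$ instead.

\item Let $P_D$ be the law (\ref{posterior}), conditioned on the current colors
outside $D$. Compute $\rho=P_D(\sigma_u\ne\sigma_v)$.

\item If $U<\rho$, redraw the coloring from $P_D$ conditioned on
$\sigma_u\ne\sigma_v$, and record $(u,v)$. Otherwise redraw it from $P_D$
conditioned on $\sigma_u=\sigma_v$, and record a blank.
\end{enumerate}

The exploration in step 2 is stopped as soon as the cutoff is exceeded, and
$|D|\le K+2$. We keep the numbers $N_a$ and $n_0$ up to date. Steps 3 and 4 can
then be done by enumeration, so each round takes bounded time.

\subsection{The planted law is preserved}

True and virtual links have the same law. Hence $(u,v)$ is uniform, and
independent both of $U$ and of the past. Averaged over $U$, step 4 redraws the
coloring from $P_D$, and then records the pair exactly when its ends have
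different colors.

Suppose that the state before the round has law $Q_j$. The set $D$ depends only
on the record and on $(u,v)$. Given these, the redrawing is a heat-bath move for
the law (\ref{posterior}), and leaves it invariant. The old record and the new
coloring therefore have law $Q_j$, and are independent of $(u,v)$. Appending the
new entry gives $Q_{j+1}$, by definition. By induction, {\em the state has law
$Q_j$ after $j$ rounds, for any $r$ and $K$.}

\subsection{Few links are lost}

A link that is read from the list is lost exactly when $\rho\le U<p$. Given the
past, this happens in round $j$ with probability
\begin{equation}
f_j=\frac1{N^2}\sum_{u,v}\big(p-\rho(u,v)\big)_+ .
\end{equation}
Let $\varepsilon'=\varepsilon/(q\lambda_0)$. Since $c_0<c_d$, we can choose $r$
with $\epsilon_r(\lambda_0)\le\varepsilon'/2$. Then choose $K$ so that two
independent broadcast trees with parameter $\lambda_0$, cut at depth $r$, have
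more than $K$ links in total with probability at most $\varepsilon'/2$. By
monotonicity, both bounds hold for all $\lambda\le\lambda_0$.

Consider a sequence $j=j(N)$ with $2j/(qN)\to\lambda\le\lambda_0$. When all
$N_a=N/q+O(N^{2/3})$, recoloring $K+2$ vertices changes $\sum_aN_a^2$ by
$O(N^{2/3})$, because the changes of the $N_a$ add up to zero. This sum is at
least $N^2/q$, and $n_0=O(N)$. The last factor in (\ref{posterior}) thus varies
by a factor $1+O(N^{-1/3})$ over the colorings of $D$.

Suppose that the neighborhoods of $u$ and $v$ are disjoint trees within the
cutoff, and let $\pi^u,\pi^v$ be their root marginals given the colors at depth
$r$. Then $\rho=1-\sum_a\pi^u(a)\pi^v(a)+o(1)$, so
\begin{equation}
p-\rho=\sum_a\Big(\pi^u(a)-\frac1q\Big)\pi^v(a)+o(1)
\ \le\ \sum_a\Big|\pi^u(a)-\frac1q\Big|+o(1).
\end{equation}
For all other pairs we use $(p-\rho)_+\le1$. The law of large numbers of
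section~\ref{planted} gives $\E(f_j-\varepsilon')_+\to0$. This convergence is
uniform in $j<J$, since every sequence $j(N)$ has a subsequence of the kind
just considered.

Markov's inequality now gives $\sum_jf_j\le\varepsilon'J+o(N)$ whp. The number
of lost links differs from $\sum_jf_j$ by a martingale with bounded increments,
which is $o(N)$ whp. As $\varepsilon'J\le\varepsilon N/2$, whp at most
$\varepsilon N/2+o(N)$ links are lost.

Finally, the number of links read is binomial, and whp equals
$pJ+o(N)=c_0N/2+o(N)$. At most $(c-c_0)_+N/2+o(N)$ links of the list therefore
remain unread. This proves Proposition~3.

\section{The Quench}
\label{quench}

We must now satisfy the missing links. The lost ones are correlated with
$(H,\sigma)$, and an extensive number of rearrangements will run into one
another. We deal with both difficulties by a deterministic argument.

The idea of enlarging a small exceptional set, and coloring it separately by
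sparsity, is due to {\L}uczak~\cite{Lu}, who used additional colors for it.
Here the set is enlarged until its surroundings form a forest. Its new colors
are then accommodated by rearrangements that travel outwards in that forest.

\medskip\noindent
{\bf Proposition 4.} {\em Let $G$ and $H$ be graphs on the same $N$ vertices,
and let $\sigma$ be a proper $q$-coloring of $H$. Let $k\ge1$,
$\gamma=1/(4k+1)$ and $\delta>0$. Suppose that}
\begin{equation}
\text{\em every set of $s$ vertices, $1\le s\le\delta N$, spans fewer than
$(1+\gamma)s$ links of $G$.}
\label{sparse}
\end{equation}
{\em Let $W_0$ consist of the vertices that are not $k$-free in $(H,\sigma)$,
together with both ends of every link of $G$ missing from $H$. If
$|W_0|\le\gamma\delta N$, then a proper $q$-coloring of $G$ can be found in time
linear in the sizes of $G$ and $H$, for fixed $k$ and $q$.}

\subsection{Growing a core}

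We maintain a {\em core} $W\supseteq W_0$ and a height
$h(v)\in\{0,\dots,k+1\}$ for each vertex, equal to zero exactly on $W$. Each
vertex with $1\le h(v)\le k$ has a {\em parent}, which is a neighbor in $G$ of
strictly smaller height. Initially $W=W_0$ and all other heights are $k+1$.

As long as possible, apply one of the following rules to a link $xy$ of $G$ with
$h(x)\le h(y)$.

{\em i)} If $h(y)\ge h(x)+2$, set $h(y)=h(x)+1$ and make $x$ the parent of $y$.

{\em ii)} Otherwise, if $1\le h(y)\le k$ and $x$ is not the parent of $y$,
follow the chains of parents from $x$ and from $y$ down to $W$. Add all their
vertices, including $x$ and $y$, to $W$, and set their heights to zero.

Heights never increase, and both rules keep every parent lower than its child.
Each application lowers some height, so the process stops. A link needs to be
examined again only when the height of one of its ends has changed, which
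happens at most $2(k+1)$ times. With a queue of links to be examined, the total
time is linear.

{\em The core stays small.} An application of rule {\em ii)} adds some number
$n$ of vertices to $W$, with $1\le n\le2k$. It adds at least $n+1$ links to those
spanned by $W$: the $n$ links from the new vertices to their parents, and the
link $xy$.

If $W_0$ is empty, no rule ever applies. Otherwise, suppose that rule {\em ii)}
has been applied $2|W_0|$ times. At that moment
$|W|\le(4k+1)|W_0|\le\delta N$, and $W$ spans at least
\begin{equation}
(|W|-|W_0|)+2|W_0|\ \ge\ (1+\gamma)|W|
\end{equation}
links. This contradicts (\ref{sparse}). Hence there are fewer applications, and
the final core has $|W|\le\delta N$.

When no rule applies, every link of $G$ is of one of three kinds:
\begin{itemize}
\item[(a)] it has both ends in $W$;
\item[(b)] it joins a vertex of height $i\in\{1,\dots,k\}$ to its parent, which
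has height $i-1$;
\item[(c)] it joins a vertex of height $k+1$ to one of height $k$ or $k+1$.
\end{itemize}
Links of kinds (b) and (c) have an end outside $W_0$, so they belong to $H$.

\subsection{Pushing the conflicts outwards}

We define the new coloring $\tau$. By (\ref{sparse}), every nonempty subset of
$W$ induces a graph of average degree less than $3$, and so contains a vertex
with at most two neighbors in that subset. Remove such vertices one at a time,
and color them in the reverse order. As $q\ge3$, this gives a proper coloring
$\tau$ of the core in linear time.

Vertices of height $k+1$ keep their colors. The others are treated in order of
increasing height. Let $v$ have height $i\in\{1,\dots,k\}$ and parent $w$. If
$\tau_w\ne\sigma_v$, put $\tau_v=\sigma_v$. If $\tau_w=\sigma_v$, we claim that
{\em $v$ is $(k+1-i)$-free from $w$ in $(H,\sigma)$}, and we let $\tau_v$ be a
corresponding escape color.

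For $i=1$ the claim holds because $v\notin W_0$ is $k$-free. For $i>1$, the link
$vw$ belongs to $H$, so $\sigma_w\ne\sigma_v=\tau_w$. Thus $w$ has changed color.
By induction, $w$ is $(k+2-i)$-free from its own parent, with escape color
$\sigma_v$. The vertex $v$ is a neighbor of $w$ with that color, and is not the
parent of $w$. It is therefore $(k+1-i)$-free from $w$, as claimed.

Links of kinds (a) and (b) are properly colored by construction. A link of kind
(c) was properly colored by $\sigma$, and only an end of height $k$ can have
changed. Such an end was $1$-free from its parent. Its new color is thus absent,
under $\sigma$, from all its other neighbors in $H$. The other end of the link is
one of these and has kept its color. Hence $\tau$ is a proper coloring of $G$.

It remains to compute the escape colors. For $i=1,\dots,k$ in turn, count for
each vertex $v$ and color $b$ the neighbors of color $b$ that are not
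$(i-1)$-free from $v$. From these counts, one decides in $O(q)$ operations
whether $v$ is $i$-free from a given $w$, and with which color. The total time is
linear, and Proposition~4 is proved.

\section{Analytical bound on the performance}
\label{perf}

\subsection{Small sets are sparse}

Put $\bar c=c_f+1$ and, for $k\ge1$,
\begin{equation}
\gamma_k=\frac1{4k+1},\qquad
\delta_k=(4\bar c)^{-2/\gamma_k},\qquad
\eta_k=\gamma_k\delta_k=\frac{(4\bar c)^{-(8k+2)}}{4k+1}.
\end{equation}
{\em For $c\le\bar c$, the random graph $G$ satisfies (\ref{sparse}) whp with
$\gamma=\gamma_k$ and $\delta=\delta_k$.}

To see this, fix a set of $s\le\delta N$ vertices and put
$n=\lceil(1+\gamma)s\rceil$. The probability that at least $n$ entries of the
list fall inside the set is at most
\begin{equation}
\binom Mn\Big(\frac sN\Big)^{2n}\le\Big(\frac{eMs^2}{nN^2}\Big)^n
\le\Big(\frac{e\bar c\,s}{2N}\Big)^{(1+\gamma)s}.
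\end{equation}
There are at most $(eN/s)^s$ such sets. The probability that (\ref{sparse})
fails is therefore at most
\begin{equation}
\sum_{1\le s\le\delta N}
\Big[\frac{e^3\bar c^{\,2}}4\Big(\frac sN\Big)^\gamma\Big]^s
=\sum_{1\le s\le\delta N}
\Big[\frac{e^3}{64}\Big(\frac s{\delta N}\Big)^\gamma\Big]^s .
\end{equation}
Since $e^3/64<1/2$, this tends to zero by dominated convergence.

\subsection{Crossing the transition}

The tolerance $\eta_k$ decreases only exponentially with the range $k$ of the
rearrangements. By Theorem~2, $\lambda_1=c_1/(q-1)$ is below $\lambda_f$, so by
(\ref{double}) the fraction $x_k(\lambda_1)$ decreases doubly exponentially. We
may therefore define
\begin{equation}
k=\min\Big\{i\ge1:\ x_i(\lambda_1)\le\frac{\eta_i}8\Big\},
\qquad \Delta_q=\frac{\eta_k}4 .
\label{Delta}
\end{equation}
Both numbers are determined by $q$ through (\ref{xrec}), (\ref{cf}) and
(\ref{c1}).

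Let $c\le c_d+\Delta_q$, so that $c\le\bar c$, and fix any
$c_0\in[c_d-\Delta_q,\,c_d)$. Run the procedure of Proposition~3 with
$\varepsilon=\eta_k/16$. Whp the missing links have at most
\begin{equation}
\big[(c-c_0)_++2\varepsilon\big]N\le\tfrac58\,\eta_kN
\end{equation}
ends in total.

The pair $(H,\sigma)$ is exactly planted. The fraction of its vertices that are
not $k$-free thus converges in probability to $x_k(\lambda_0)$. Because
$c_0<c_d\le c_1$, this limit is at most $x_k(\lambda_1)\le\eta_k/8$. Hence whp
\begin{equation}
|W_0|\le\big(\tfrac34+o(1)\big)\eta_kN<\gamma_k\delta_kN .
\end{equation}
Both hypotheses of Proposition~4 hold whp, and it returns a proper
$q$-coloring of $G$. This proves Theorem~1.

\subsubsection*{Scaling with system size and choice of parameters}

The first stage has $O(N)$ rounds of bounded cost, and the second is linear. The
constants $r$, $K$ and $k$ do not depend on $N$.

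One need not know $c_d$ to run the program. Let $c_0$ range over the positive
multiples of $\Delta_q$ below $c_f$, try all $r,K\le n$ for $n=1,2,\dots$, and
stop at the first proper coloring. One of these values of $c_0$ lies in
$[c_d-\Delta_q,c_d)$, so whp a bounded number of attempts suffices.

The theorem also holds when each pair is linked independently with probability
$c/N$, for $c<c_d+\Delta_q$. Give each link a Poisson multiplicity with parameter
$-\ln(1-c/N)$, conditioned to be positive. Add at each vertex a Poisson number of
loops with half that parameter, then orient and order everything at random. The
result is a list of independent uniform pairs, whp of length $cN/2+o(N)$.

\section{Conclusions}
\label{conclusion}

\subsection*{Clustering and hardness}

For no number of colors $q\ge3$ is the clustering transition the point at which
random graph coloring becomes hard. This establishes, for the whole family, the
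conclusion about clustering that Krzakala and Kurchan drew from simulations with
three and four colors. The mechanism is the one their landscape picture
suggests. Equilibration requires that typical boundary conditions be forgotten,
which holds up to $c_d$. Repair requires only that rearrangements be of short
range, which holds in the planted ensemble up to $c_f$. Soft fields always keep
these two points apart.

\subsection*{Limits of the result}

The margin $\Delta_q$ is very small, because Proposition~4 allows the missing
links to be placed in the worst possible way. It does not approach the values
measured in Ref.~\cite{KK}, and for $q=3$ the bound of Ref.~\cite{AMoore} is
better. It does not change the leading order $q\ln q$ at large $q$. Our
algorithm is a composite strategy, and we have not determined where the
Walk-COL program of Ref.~\cite{KK} stops. Whether an efficient algorithm provably
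passes the Kauzmann point for $q=4$, as those simulations indicate, remains open.

\end{document}
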